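# The degree of a variant of a full transformation semigroup: sharp thresholds at rank √n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a\in\mathcal T_n$ have rank $r$. The minimum transformation degree of the variant $\mathcal T_n^a$ is at most $2n-r$, and equality was known for $r\ge n-6$. We prove equality whenever $r\ge\sqrt n$ or $r\ge n-14$. For all large $r$ we determine exactly the $n$ for which equality holds for every $a$ of rank $r$; the transition is at $n=r^2+4\sqrt2\,r^{3/2}+O(r)$. Equality fails for every $a$ once $n-r\ge 54r^2+4$, and the constant $54$ is best possible. For $r\le n^{1/2-\varepsilon}$ we characterise when the degree is asymptotic to $n$.

## 1. Introduction

The *degree* $\mu(S)$ of a finite semigroup $S$ is the least $m\geq1$ such that $S$ embeds in the full transformation semigroup $\mathcal T_m$. For $a\in\mathcal T_n$, the *variant* $\mathcal T_n^a$ is the set $\mathcal T_n$ with product $f\star g=fag$. Throughout,
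$$r=\operatorname{rank}(a),\qquad k=n-r,$$
and $n_1,\dots,n_r$ are the sizes of the kernel classes of $a$. We call $a$ *lopsided* if at most one $n_i$ exceeds $1$, and *balanced* if the $n_i$ differ by at most $1$.

### Previous results

East [4] proved that $\mu(\mathcal T_n^a)\le 2n-r$, with equality for $r\ge n-1$, and asked whether equality always holds. The best results known to us are due to Cameron, East, FitzGerald, Mitchell, Pebody and Quinn-Gregson [1, §5]:

* If $r\ge n-6$, then $\mu(\mathcal T_n^a)=2n-r$.
* If $r=1$, then $\mu(\mathcal T_n^a)=2n-1$ exactly when $n\le15$. For $r=1$ they also give a formula for the degree and show that it is asymptotic to $n$.

They left the range $2\le r\le n-7$ open. In particular, no example with $r\ge2$ and degree below $2n-r$ was known. More recent work on degrees [2, 5] concerns other classes of semigroups.

### New results

**Theorem A.** *If $r\ge\sqrt n$ or $r\ge n-14$, then $\mu(\mathcal T_n^a)=2n-r$.*

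The number $14$ is best possible, by the case $n=16$, $r=1$ above. The next theorem shows that $\sqrt n$ is asymptotically best possible. For integers $t\ge1$ put
$$\Phi_t=\Big\lceil \frac{3k}2\Big\rceil+\binom{r-1}2+(r-1)(t+2)+2\Big\lceil\frac{k+1}t\Big\rceil,\qquad \Phi=\Phi(n,r)=\min_{t\ge1}\Phi_t .$$

**Theorem B.** *There are absolute constants $r_0$ and $C$ such that the following hold for $n\ge r\ge r_0$.*

1. *If $n\le3r^2$, then every $a$ of rank $r$ satisfies $\mu(\mathcal T_n^a)\ge\min(2n-r,\Phi)$, with equality if $a$ is lopsided.*
2. *We have $\mu(\mathcal T_n^a)=2n-r$ for every $a$ of rank $r$ if and only if $\Phi\ge 2n-r$. This condition holds for $n\le r^2+4\sqrt2\,r^{3/2}-Cr$ and fails for $n\ge r^2+4\sqrt2\,r^{3/2}+Cr$.*

There is a second threshold, beyond which East's bound is never attained.

**Theorem C.**

1. *For every $r\geq 1$, if $n-r\ge54r^2+4$, then $\mu(\mathcal T_n^a)<2n-r$ for every $a$ of rank $r$.*
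2. *Let $\varepsilon>0$. If $r$ is sufficiently large, $n\le(54-\varepsilon)r^2$ and $a$ is balanced, then $\mu(\mathcal T_n^a)=2n-r$.*

For smaller ranks the relevant parameter is $Q=\sum_i\sqrt{n_i}$, which satisfies $n\le Q^2\le rn$.

**Theorem D.** *Consider a sequence of maps $a\in\mathcal T_n$ with $n\to\infty$, $r=n^{\alpha+o(1)}$ and $Q^2=n^{1+\delta+o(1)}$, where $0\le\delta\le\alpha<1/2$. For every fixed integer $L\ge2$ with $2\alpha+(L-2)\delta<1$,*
$$1+\delta-o(1)\le\frac{\mu(\mathcal T_n^a)}n\le1+\frac1L+o(1).$$
*Hence $\mu(\mathcal T_n^a)\sim n$ if and only if $\delta=0$. In particular, this holds whenever $r=n^{o(1)}$.*

These theorems answer the following questions from [1, §5.4].

* *Is the degree $2n-r$ whenever $r\ge2$? For which $r$ is it $2n-r$ for all $n$ and $a$?* No, and for no $r$ (Theorem C).
* *Does the degree depend only on $n$ and $r$?* No. For $n=2r^2$ and large $r$, it is $2n-r$ for balanced $a$ and $(7/4+o(1))n$ for lopsided $a$.
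* *For which $k$ is the degree $n+k$ for all $n$ and all $a$ of rank $n-k$?* Exactly for $k\le14$, by Theorem A and the rank-one result of [1].
* *For which pairs $(n,r)$ is the degree always $2n-r$?* Theorem B answers this for all $r\ge r_0$.

We do not obtain a formula for every $a$, and we have not computed $r_0$.

Lemma 1 below, and the idea of decomposing a representation using constant maps, come from [1, §5.1]. The main new tool is Lemma 4: in a small representation, each point depends on only a few values of a low-rank transformation. Its proof studies essential variables under identification of variables, a theme going back to Salomaa [6] and Willard [7], but it uses none of their results.

## 2. Small representations

Transformations and their restrictions are written on the right. Maps denoted by Greek letters are written on the left.

Put $N=\{1,\dots,n\}$, $R=\{1,\dots,r\}$ and $S=\mathcal T_n^a$. For permutations $g,h$, the map $f\mapsto hfg$ is an isomorphism $\mathcal T_n^{gah}\to\mathcal T_n^a$. So, as in [1, 3], we assume that $a$ is idempotent with image $R$. Let $K_i=ia^{-1}$, so that $i\in K_i$ and $|K_i|=n_i$.

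An *$S$-set* is a nonempty finite set $X$ with an action satisfying
$$(x\cdot f)\cdot g=x\cdot(fag).$$
The degree is the least size of a faithful $S$-set. Call $X$ *short* if it is faithful and $|X|<2n-r=2k+r$.

**Throughout this section $X$ is short, and $F=X\cdot S$.** Since $|S|=n^n$, we have $|X|\ge n$, so $k\ge1$.

We regard $f\mapsto x\cdot f$ as a function of the $n$ variables $jf$, and call $j\in N$ a *coordinate*. A variable of a function is *essential* if changing it alone can change the value. A function on a finite Cartesian product is determined by its essential variables.

For $y\in F$, let $E(y)$ be the set of essential coordinates of $g\mapsto y\cdot g$, and call $|E(y)|$ the *width* of $y$. Writing $y=x\cdot f$ shows that $E(y)\subseteq R$. Put
$$F_A=\{y\in F:E(y)=A\}\qquad(A\subseteq R).$$
If $f$ permutes $R$, then $E(y\cdot f)=E(y)f$. Consequently:

$$\text{if $F$ has a point of width $d$, then it has at least $\binom rd$ such points.}\tag{1}$$

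**Lemma 1** (cf. [1, §5.1]). *Let $c=\max_{x}|x\cdot S|$. Then $n^k\le c^{|X\setminus F|}$, and $|F|<n$.*

*Proof.* The $n^k$ maps fixing $R$ pointwise act identically on $F$, so they are distinguished on $X\setminus F$. This gives the first claim.

If $|F|=n+d$ with $d\ge0$, then $|X\setminus F|\le k-1-d$. Since $(1+d/n)^{k-1}\le e^d\le(n+d)^d$, we obtain $n^k\le(n+d)^{k-1-d}\le n^{k-1}$, a contradiction. ∎

Let $e_u$ be the constant map with value $u$, and define $\gamma_x:N\to F$ by $\gamma_x(u)=x\cdot e_u$.

**Lemma 2.** *If $\gamma_x\ne\gamma_{x'}$, then $x\cdot S$ and $x'\cdot S$ are disjoint. If $\gamma_x$ is nonconstant, then $\gamma_x(K_i)\subseteq F_{\{i\}}$ for all $i\in R$.*

*Proof.* The first claim follows from $\gamma_{x\cdot f}=\gamma_x$. The second follows from $\gamma_x(u)\cdot g=\gamma_x(uag)$. ∎

**Lemma 3.** *We have $k\ge15$. If $r\ge3$, then $F$ has at least $2r+6$ points of width $1$.*

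*Proof.* Let $\gamma^{(1)},\dots,\gamma^{(q)}$ be the distinct maps $\gamma_x$ taking more than $r$ values, say $r+d_1,\dots,r+d_q$ values. By Lemma 2, their images are disjoint and consist of points of width $1$, and every other $\gamma_x$ is constant on each $K_i$.

By faithfulness, $\gamma^{(1)},\dots,\gamma^{(q)}$ jointly separate the elements of each $K_i$. Thus $q\ge1$, as $k\geq1$. If $q=1$, then $\gamma^{(1)}$ is injective, contradicting $|F|<n$. So $q\ge2$.

By Lemma 2, each $x\cdot S$ misses the image of $\gamma^{(1)}$ or that of $\gamma^{(2)}$. Hence $c\le|F|-r-1$, and so $c+|X\setminus F|\le2k-2$. Thus $k\ge2$, and Lemma 1 gives
$$(k+1)^k\le n^k\le\xi(2k-2),\qquad\text{where }\ \xi(m)=\max\{t^{m-t}:t=1,\dots,m\}.$$
The relevant values are as follows (see also [1, Table 1]).

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
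| $\xi(2k-2)$ | $1$ | $2^2$ | $3^3$ | $4^4$ | $4^6$ | $5^7$ | $5^9$ | $6^{10}$ | $6^{12}$ | $7^{13}$ | $7^{15}$ | $8^{16}$ | $8^{18}$ |

Each entry is less than $(k+1)^k$. The closest case is $8^{18}<2\cdot10^{16}<15^{14}$. So $k\ge15$.

Write $|\gamma^{(l)}(K_i)|=1+d_{li}$, so that $\sum_i d_{li}=d_l$. Then
$$15\le k=\sum_i(n_i-1)\le\sum_i\Big(\prod_l(1+d_{li})-1\Big)\le\prod_l(1+d_l)-1 .$$
If $q=2$, this forces $d_1+d_2\ge6$. If $q\ge3$ and $r\geq3$, the images contain at least $3r+3\ge2r+6$ points. ∎

**Lemma 4 (supports).** *Let $d\ge1$, $s\ge2$ and $d+s\le r$. Suppose that no point of $F$ has width in $\{d+1,\dots,d+s\}$. Then for each $x\in X$ there are a set $J_x\subseteq N$ with $|J_x|\le d$ and a function $\psi_x:N^{J_x}\to F$, all of whose variables are essential, such that*
$$x\cdot f=\psi_x(f|_{J_x})\quad\text{whenever $f$ takes at most $s$ values on $N\setminus J_x$.}$$

*Proof.* For a partition $P$ of $N$, restrict $f\mapsto x\cdot f$ to the maps that are constant on each block. This gives a function with one variable per block, so we may speak of *essential blocks*. Two facts follow directly from the definition:

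* (a) Merging all inessential blocks does not change the set of essential blocks.
* (b) If $P'$ refines $P$, then each essential block of $P$ contains an essential block of $P'$.

Call $P$ *admissible* if it has at most $d+s$ blocks. For such $P$, choose $h:N\to R$ with kernel $P$. Since $(x\cdot h)\cdot g=x\cdot(hg)$, the number of essential blocks is the width of $x\cdot h$. By hypothesis, this number is at most $d$.

Let $m\le d$ be the largest number of essential blocks in an admissible partition. Among the admissible partitions attaining $m$, choose $P$ so that the union $J$ of its essential blocks is as small as possible. By (a), we may assume that $P$ has at most $m+1$ blocks.

Suppose that an essential block is not a singleton, and split it in two. The new partition is admissible, since $m+2\le d+s$. By (b) and maximality, it has exactly $m$ essential blocks, one inside each essential block of $P$. Their union is smaller than $J$, a contradiction. So the blocks of $P$ are the singletons of $J$, which are essential, and $N\setminus J$, which is not.

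Put $J_x=J$. Define $\psi_x(w)=x\cdot f$, where $f$ is any extension of $w$ that is constant off $J$. This is well defined, and all its variables are essential.

Finally, suppose that $f$ takes at most $s$ values off $J$. The singletons of $J$ and the fibres of $f|_{N\setminus J}$ form an admissible refinement of $P$. By (b) and maximality, its essential blocks are exactly the singletons of $J$. So we can make $f$ constant off $J$ without changing $x\cdot f$. ∎

In the situation of Lemma 4, we say that $x$ *sees* $j$ if $j\in J_x$. We call $x$ *unary* if $|J_x|=1$ and *binary* if $|J_x|=2$. For unary $x$ we have $\psi_x=\gamma_x$.

**Lemma 5.** *In the situation of Lemma 4, the following hold.*

1. *Points of $F$ see only coordinates in $R$.*
2. *$\psi_x(w)\cdot g=\psi_x(wag)$. If $wa$ is injective with image $A$, then $\psi_x(w)\in F_A$.*
3. *Let $D\subseteq N$ with $|D|<s$, and let $v\in N$. The maps equal to $v$ off $D$ are distinguished by the values $\psi_x(f|_{J_x})$ with $J_x\cap D\neq\varnothing$.*
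4. *Every coordinate is seen by at least two points.*
5. *If some coordinate is seen by exactly $b$ points, all binary, then $|F_{\{i,l\}}|\ge n_i^{1/b}$ for all distinct $i,l\in R$.*

*Proof.* Part 1 holds because $J_y\subseteq E(y)$ for $y\in F$.

For part 2, extend $w$ to a map $f$ that is constant off $J_x$. Then $fag$ is also constant off $J_x$, which gives the identity. The second assertion follows because all variables of $\psi_x$ are essential.

The maps in part 3 have rank at most $s$, so $x\cdot f=\psi_x(f|_{J_x})$ for every $x$. Points with $J_x\cap D=\varnothing$ do not distinguish them, and the action is faithful.

For part 4, apply part 3 with $D=\{j\}$. A single point cannot distinguish $n$ maps, as $|F|<n$.

For part 5, let $j$ be the coordinate. Consider the $n_i$ maps that send $j$ into $K_i$ and everything else to $l$. By part 2, each of the $b$ points takes values in $F_{\{i,l\}}$ on these maps. So $n_i\le|F_{\{i,l\}}|^b$ by part 3. ∎

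Define the *load* of $j\in N$ by
$$\ell(j)=\sum_{x\in X\setminus F:\ j\in J_x}\frac1{|J_x|},\qquad\text{so that}\qquad\sum_{j\in N}\ell(j)\le|X\setminus F|.\tag{2}$$
Suppose that $d\le2$ and $j\notin R$. By Lemma 5(1) and 5(4), $\ell(j)$ is a multiple of $\frac12$ and is at least $1$. It equals $1$ only if $j$ is seen by exactly two points, both binary. If there are no binary points, then $\ell(j)\ge2$.

## 3. Proof of Theorem A

By East's upper bound, it suffices to show that no short $S$-set exists. Lemma 3 does this for $k\le14$.

Suppose that $X$ is short and $n\le r^2$. Then $15\le k\le r(r-1)$, so $r\ge5$. By Lemmas 1 and 3, at most $r^2-2r-7$ points of $F$ have width at least $2$. This number is less than $\binom r3$: check $r=5,6$ directly, and use $\binom r3\ge r(r-2)$ for $r\ge7$. By (1), no point has width $3$.

If no point has width $2$, apply Lemma 4 with $d=1$ and $s=2$. Then (2) gives $|X|\ge2k+|F|>2k+r$, a contradiction.

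So at least $\binom r2$ points have width $2$. Then $\binom r2\le r^2-2r-7$, which forces $r\ge6$. Therefore $\binom r2+\binom r4\ge r(r-1)>r^2-2r-7$, and no point has width $4$. Apply Lemma 4 with $d=s=2$.

Suppose that some $j\notin R$ has load $1$. Lemma 5(5) gives $|F_{\{i,l\}}|\ge(\sqrt{n_i}+\sqrt{n_l})/2$ for all $i\ne l$. By concavity,
$$\sum_i\sqrt{n_i}\ge r-1+\sqrt{k+1}\ge\frac{2k}r,$$
where the last step uses $k\le r(r-1)$. Hence
$$|F|\ge2r+6+\frac{r-1}2\cdot\frac{2k}r=2r+6+k-\frac kr>n,$$
contradicting Lemma 1.

Thus every $j\notin R$ has load at least $3/2$. Since $\binom r2\ge k/2$,
$$|X|\ge\frac{3k}2+\binom r2+2r+6>2k+r.$$
This contradiction proves Theorem A. ∎

## 4. Constructions

Let $Y$ be an $S$-set. Call $\psi:N^m\to Y$ *equivariant* if
$$\psi(u_1,\dots,u_m)\cdot g=\psi(u_1ag,\dots,u_mag).$$
Given such a map and coordinates $j_1,\dots,j_m$, we may adjoin a new point $x$ with $x\cdot f=\psi(j_1f,\dots,j_mf)$. The result is again an $S$-set. We say that $x$ *records* this value.

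A *labelling* is a map $\pi:N\to U$, with $U$ finite, together with a map $\beta:U\to R$ satisfying $\beta(\pi(u))=ua$. The rule $y\cdot g=\pi(\beta(y)g)$ makes $U$ an $S$-set and makes $\pi$ equivariant. For two labellings, the map $(u,v)\mapsto(\pi(u),\pi'(v))$ is equivariant for the diagonal action on $U\times U'$.

Let $p_i,q_i$ be positive integers with $p_iq_i\ge n_i$. Embed each $K_i$ in a $p_i\times q_i$ grid, and label its elements by their rows and by their columns. This gives labellings $\pi:N\to U$ and $\pi':N\to U'$ such that
$$|U|=\sum_ip_i,\qquad|U'|=\sum_iq_i,\qquad u\mapsto(\pi(u),\pi'(u))\text{ is injective.}\tag{3}$$

### Proof of Theorem C(1)

Use (3) with $p_i=\lceil n_i/3\rceil$ and $q_i=3$, and put $Y=U\sqcup(U'\times U')$. Then $|Y|\le k/3+r+9r^2$. The action of $f$ on $Y$ determines $\pi(if)$ and $\pi'(if)$ for $i\in R$, and hence determines $f|_R$.

Split $N\setminus R$ into pairs, with at most one coordinate left over. For each pair $j,j'$, adjoin three points recording
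$$\pi(jf),\qquad\pi(j'f),\qquad(\pi'(jf),\pi'(j'f)).$$
For a leftover $j$, adjoin two points recording $\pi(jf)$ and $(\pi'(jf),\pi'(jf))$. The resulting action is faithful, so
$$\mu(S)\le\frac{3k+1}2+\frac k3+r+9r^2=2k+r-\frac{k-54r^2-3}6 .$$
This is less than $2k+r$ when $k\ge54r^2+4$. ∎

### Lopsided maps

Here we save points by using unordered pairs.

**Proposition 6.** *If $a$ is lopsided and $p=\lceil(k+1)/t\rceil\ge2t^2$, then $\mu(S)\le\Phi_t$.*

*Proof.* We may assume that $N=K\sqcup R'$, where $K=K_1$ and $R'=R\setminus\{1\}$. Identify $K$ with a subset of $\mathbb Z_p\times\{0,\dots,t-1\}$, and put
$$\pi_1(z,c)=z,\qquad\pi_2(z,c)=z+c,\qquad\eta(z,c)=c.$$
Any two of these values determine $(z,c)$. Extend $\pi_1,\pi_2$ by the identity on $R'$. They become labellings into disjoint copies $U_1,U_2$ of $\mathbb Z_p\sqcup R'$, where $\beta$ sends $\mathbb Z_p$ to $1$ and fixes $R'$.

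Consider the subsets of $K$ of size $1$ or $2$. Say that two distinct such subsets *conflict* if they can be written as $\{u,v\}$ and $\{u',v'\}$ with $\pi_1(u)=\pi_1(u')$ and $\pi_2(v)=\pi_2(v')$. Each subset conflicts with fewer than $2t^2$ others, and no two singletons conflict. By greedy colouring, there is a colouring $\chi$ with colours in $\mathbb Z_p$ such that $\chi\{u\}=\pi_1(u)$ and conflicting subsets get different colours.

Let
$$Y=U_1\sqcup U_2\sqcup\binom{R'}2\sqcup\big(R'\times\{0,\dots,t-1\}\big).$$
Define a symmetric map $\psi:N^2\to Y$ as follows, where $u,v\in K$ and $i,l\in R'$ with $i\neq l$:
$$\psi(u,v)=\chi\{u,v\}\in U_1,\qquad\psi(i,i)=i\in U_1,\qquad\psi(i,l)=\{i,l\},\qquad\psi(i,u)=(i,\eta(u)).$$
Note that $\psi(u,u)=\pi_1(u)$ for all $u\in N$. Extend the action on $U_1\sqcup U_2$ by
$$\{i,l\}\cdot g=\psi(ig,lg),\qquad(i,c)\cdot g=\psi(ig,1g).$$
Then $\psi(u,v)\cdot g=\psi(uag,vag)$ for all $u,v\in N$. Indeed, if $ua\ne va$ this is the definition, and otherwise both sides equal $\pi_1(uag)$. This identity also verifies the action law at the points $\{i,l\}$ and $(i,c)$. So $Y$ is an $S$-set and $\psi$ is equivariant.

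We claim that $(\pi_1(u),\pi_2(v),\psi(u,v))$ determines $(u,v)\in N^2$. The first two entries show which of $u,v$ lie in $K$, and determine those that do not. If exactly one lies in $K$, then $\psi$ supplies its $\eta$-value, which determines it.

If both lie in $K$, then any $(u',v')$ with the same triple has $\{u',v'\}=\{u,v\}$, by the choice of $\chi$. If $(u',v')=(v,u)$, then $u$ and $v$ agree under both $\pi_1$ and $\pi_2$, so $u=v$. This proves the claim.

The action on $U_1\sqcup U_2$ determines $f|_R$. Pair the remaining coordinates as before. For each pair, adjoin three points recording $\pi_1(jf)$, $\pi_2(j'f)$ and $\psi(jf,j'f)$. For a leftover $j$, adjoin two points recording $\pi_1(jf)$ and $\pi_2(jf)$. We obtain a faithful $S$-set of size $|Y|+\lceil3k/2\rceil=\Phi_t$. ∎

## 5. The two thresholds

In this section $r\to\infty$, and all estimates are uniform in $n$ and $a$ over the stated ranges.

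### A graph on the coordinates

Suppose that $r^2<n\le54r^2$ and that $X$ is short. For large $r$ we have $\binom r3>n$, so by (1) no point has width between $3$ and $r-3$. Apply Lemma 4 with $d=2$ and $s=r-5$.

There is a binary point, since otherwise (2) and Lemma 3 give $|X|>2k+r$. By Lemma 5(2),
$$|F|\ge\binom r2.\tag{4}$$

Let $\Gamma$ be the multigraph on $N$ with one edge $J_x$ for each binary point $x\in X\setminus F$. We identify $x$ with its edge, and order $J_x$ so that $\psi_x$ is a function on $N^2$.

Call a component $D$ of $\Gamma$ *lean* if it is a tree disjoint from $R$ and each $j\in D$ is seen by exactly one unary point. We write $\sigma_j:N\to F$ for the function $\psi_y=\gamma_y$ of that unary point $y$.

**Lemma 7.** *Let $D$ be a lean component with $|D|\le r-6$. Then $|D|\ge2$, and the map*
$$w\longmapsto\Big(\big(\sigma_j(jw)\big)_{j\in D},\ \big(\psi_x(w|_{J_x})\big)_{x\text{ an edge of }D}\Big)\tag{5}$$
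*is injective on $N^D$. Moreover, at least one of the following holds:*

* *(a) two of the maps $\sigma_j$ have disjoint images;*
* *(b) for some edge $x$ of $D$, the $r(r-1)$ sets $\psi_x(K_i\times K_l)$ with $i\ne l$ are pairwise disjoint.*

*Proof.* The first two assertions follow from parts 1, 3 and 4 of Lemma 5.

Suppose that (b) fails, and let $x$ be an edge of $D$. Since $\psi_x(K_i\times K_l)\subseteq F_{\{i,l\}}$, there are $i\neq l$ such that $\psi_x(K_i\times K_l)$ meets $\psi_x(K_l\times K_i)$. Acting on a common point by an arbitrary $g$ gives $\psi_x(ig,lg)=\psi_x(lg,ig)$. So $\psi_x$ is symmetric for every edge $x$ of $D$.

If (a) also fails, then by Lemma 2 all the $\sigma_j$ equal a single map $\sigma$. Since $|F|<n$, there are $u\ne v$ with $\sigma(u)=\sigma(v)$. The two proper colourings of the tree $D$ with colours $u,v$ then have the same image under (5), a contradiction. ∎

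### Proof of Theorem B

If $n\le r^2$, then $\Phi\ge\frac32k+\binom r2+2r>2k+r$, and Theorem A gives all the assertions.

If $n>3r^2$, then $\Phi_{10}=\frac{17}{10}k+\frac12r^2+O(r)<2k+r$, and Proposition 6 applies with $t=10$. So part 2 holds in this range.

Now let $r^2<n\le3r^2$. Minimising $(r-1)t+2(k+1)/t$ gives
$$\Phi=\tfrac32k+\binom r2+2\sqrt{2kr}+O(r).\tag{6}$$
It follows that
$$2\big(\Phi-(2n-r)\big)=r^2-\big(\sqrt k-2\sqrt{2r}\big)^2+O(r).$$
The sign changes from positive to negative within a window $\sqrt k=r+2\sqrt{2r}+O(1)$. This is the window $n=r^2+4\sqrt2\,r^{3/2}+O(r)$ in part 2.

By (6), a minimising $t$ is $O(\sqrt r)$, so Proposition 6 applies to it. With East's bound, this gives $\mu(S)\le\min(2n-r,\Phi)$ for lopsided $a$.

It remains to prove the lower bound for arbitrary $a$. Suppose that $X$ is short and $|X|<\Phi$.

**Step 1: every $j\notin R$ has load at least $3/2$, and if equality holds then $j$ is seen by one unary and one binary point.**

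Suppose that some coordinate is seen by exactly $b\in\{2,3\}$ points, all binary. Order the classes so that $n_1\ge\dots\ge n_r$. Lemma 5(5) gives
$$|F|\ge\sum_i(r-i)n_i^{1/b}.$$
The right side is concave on the simplex of real vectors $n_1\ge\dots\ge n_r\ge1$ with sum $n$, so it is minimised at a vertex. A vertex has its first $l$ entries equal to $1+k/l$ and the others equal to $1$, for some $1\le l\le r$. The value there is
$$\binom r2+l\Big(r-\frac{l+1}2\Big)\Big((1+k/l)^{1/b}-1\Big).$$
Since $k/l>r-1$, the last factor is $(1-o(1))(k/l)^{1/b}$. Also $l^{1-1/b}\ge\sqrt l$. Finally, $\sqrt l\,(r-\frac{l+1}2)\ge r-1$ for $r\geq4$, because the left side is concave in $l$ and the inequality holds at $l=1$ and $l=r$. Hence
$$|F|\ge\binom r2+(1-o(1))\,r\,k^{1/b}.\tag{7}$$

All loads outside $R$ are at least $1$, so (2) and (6) give $|F|\le\binom r2+k/2+O(r^{3/2})$. Since $r\sqrt k\ge k/\sqrt3$ and $k>r^2-r$, this contradicts (7) for $b=2$.

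Thus all loads outside $R$ are at least $3/2$, and
$$|X\setminus F|\ge\lceil3k/2\rceil,\qquad|F|\le\binom r2+O(r^{3/2}).\tag{8}$$
This contradicts (7) for $b=3$, since $rk^{1/3}$ has order $r^{5/3}$. Step 1 follows.

**Step 2: there is a lean component with two vertices.**

Call $j$ *good* if $j\notin R$ and $\ell(j)=3/2$, and *bad* otherwise. By (2), (4) and (6),
$$\sum_{j\in R}\ell(j)+\sum_{j\notin R}\big(\ell(j)-\tfrac32\big)=O(r^{3/2}).$$
A bad $j\notin R$ satisfies $2\le\ell(j)\le4(\ell(j)-\frac32)$. So there are $O(r^{3/2})$ bad vertices, and $O(r^{3/2})$ edges meet them. Every good vertex has degree $1$, and $n>r^2$. Hence some edge joins two good vertices $j,j'$, and these form a lean component.

**Step 3: counting $F$.**

Apply Lemma 7 to this component. Alternative (b) would give $|F|\ge r(r-1)$, contradicting (8). So $\sigma_j$ and $\sigma_{j'}$ have disjoint images.

Let $t_i$ be the largest size of a subset of $K_i$ on which $\sigma_j$ or $\sigma_{j'}$ is constant. Then
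$$|F_{\{i\}}|\ge2\lceil n_i/t_i\rceil,\qquad|F_{\{i,l\}}|\ge t_i\quad(l\ne i).$$
For the second inequality, let the relevant coordinate range over such a subset, give the other coordinate the value $l$, and use the injectivity of (5).

Reorder the classes so that $t:=t_1\ge\dots\ge t_r$. Since $\sigma_j$ is not injective, $t\ge2$. Let $m$ be the last index with $t_m\ge2$. Using $n_1+\sum_{i\ge2}(n_i-1)=k+1$, we get
$$\sum_i\Big\lceil\frac{n_i}{t_i}\Big\rceil\ge\Big\lceil\frac{n_1}t\Big\rceil+\sum_{i\ge2}\Big\lceil\frac{n_i-1}t\Big\rceil+(r-m)\ge\Big\lceil\frac{k+1}t\Big\rceil+r-m.$$
Also
$$\sum_{i<l}|F_{\{i,l\}}|\ge\sum_i(r-i)t_i\ge(r-1)t+\binom{r-1}2+\sum_{i=2}^m(r-i).$$
The last sum is at least $(m-1)(r-2)/2\ge2(m-1)$. Adding the points of widths $1$ and $2$ gives
$$|F|\ge\binom{r-1}2+(r-1)(t+2)+2\Big\lceil\frac{k+1}t\Big\rceil.$$
With (8), this gives $|X|\ge\Phi_t\ge\Phi$, a contradiction. ∎

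### Proof of Theorem C(2)

By Theorem A we may assume that $r^2<n\le54r^2$. Suppose that $a$ is balanced and $X$ is short. We show that $n/r^2\ge54-o(1)$.

Call a vertex of $\Gamma$ *exceptional* if it lies in $R$ or is seen by no unary point. If an exceptional vertex outside $R$ has degree $b$, then Lemma 5(5) and $n_i\ge r$ give
$$\binom r2r^{1/b}\le|F|<54r^2.$$
So $b=\Omega(\log r)$. Since $\Gamma$ has fewer than $2n$ edges, there are only $o(n)$ exceptional vertices.

Let $D$ be a component with $z$ exceptional vertices. Among the points of $X\setminus F$, at least $|D|-1$ binary points and at least $|D|-z$ unary points see a vertex of $D$. If $D$ is lean, there are exactly $2|D|-1$ such points. Otherwise there are at least $2|D|-2z$: this is immediate if $z\geq1$, and if $z=0$ there is an extra edge or an extra unary point.

Let $T$ be the number of lean components. Summing over components gives $|X\setminus F|\ge2n-T-o(n)$, so $|F|\le T+o(n)$. By (4), $T\ge n/110$ for large $r$. A smallest lean component $D$ therefore has size $m$ with
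$$2\le m\le110,\qquad|F|\le(1+o(1))\,n/m.\tag{9}$$

Let $A$ and $B$ be the numbers of points of $F$ of widths $1$ and $2$. For each injection $h:D\to R$, restrict (5) to the maps $w$ with $wa=h$. This gives
$$\lfloor n/r\rfloor^m\le\prod_{j\in D}|\sigma_j(K_{jh})|\ \prod_{\text{edges }x=(j,j')}|\psi_x(K_{jh}\times K_{j'h})|.$$
Take the geometric mean over all $h$, and bound the geometric mean of each factor by its arithmetic mean.

A vertex factor has mean $|\sigma_j(N)|/r\le A/r$. An edge factor has mean at most $2B/(r(r-1))$. In case (a) of Lemma 7, two vertex means have product at most $A^2/(4r^2)$. In case (b), one edge mean is at most $B/(r(r-1))$. In either case,
$$\lfloor n/r\rfloor^m\le\frac12\Big(\frac Ar\Big)^m\Big(\frac{2B}{r(r-1)}\Big)^{m-1}.$$
By the AM–GM inequality,
$$A^mB^{m-1}\le m^m(m-1)^{m-1}\Big(\frac{A+B}{2m-1}\Big)^{2m-1}.$$
Combining these two inequalities with $A+B\le|F|$ and (9), we obtain
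$$\frac{2n}{r^2}\ge(1-o(1))\,c_m,\qquad c_m=\frac m{m-1}\,(2m-1)^2\,(4m-2)^{1/(m-1)}.$$
Here $c_2=108$, $c_3>112$, $c_4>130$ and $c_5>162$, while $c_m>(2m-1)^2\ge121$ for $m\ge6$. Hence $n/r^2\ge54-o(1)$. ∎

## 6. Proof of Theorem D

### Upper bound

Put $\tau=\log n$. Let $\lambda_1,\dots,\lambda_L$ be the geometric progression from $\lambda_1=\tau r$ to $\lambda_L=Q^2/(\tau r)$. Since $\alpha<1/2$, it is increasing for large $n$. Thus $\lambda_l\ge r$ and $Q^2/\lambda_l\ge r$ for all $l$.

For each $l$, apply (3) with
$$p_i=\lceil\sqrt{n_i}\,\lambda_l/Q\rceil,\qquad q_i=\lceil\sqrt{n_i}\,Q/\lambda_l\rceil.$$
We obtain jointly injective labellings $\pi_l:N\to U_l$ and $\pi_l':N\to U_l'$ with $|U_l|\le2\lambda_l$ and $|U_l'|\le2Q^2/\lambda_l$. Let
$$Y=U_1'\ \sqcup\ \bigsqcup_{l=1}^{L-1}(U_l\times U_{l+1}')\ \sqcup\ U_L.$$
The first and last pieces have size at most $2Q^2/(\tau r)\le2n/\tau$. Every other piece has size at most
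$$4Q^2\frac{\lambda_l}{\lambda_{l+1}}=4Q^2\Big(\frac{\tau^2r^2}{Q^2}\Big)^{1/(L-1)}=n^{\theta+o(1)},\qquad\theta=\frac{(L-2)(1+\delta)+2\alpha}{L-1}<1.$$
So $|Y|=o(n)$.

Cover $N$ by $\lceil n/L\rceil$ tuples $(j_1,\dots,j_L)$. For each tuple, adjoin $L+1$ points recording
$$\pi_1'(j_1f),\qquad\big(\pi_l(j_lf),\pi_{l+1}'(j_{l+1}f)\big)\ \ (1\le l<L),\qquad\pi_L(j_Lf).$$
These values determine every $j_lf$. The action is therefore faithful, and it has $(1+1/L+o(1))n$ points.

### Lower bound

Since $\mu(S)\ge n$, we may assume that $\delta>0$, and hence $\alpha>0$. Let $X$ be a faithful $S$-set of minimum size. By the upper bound, $X$ is short for large $n$.

Fix $d\geq1$ with $(d+1)\alpha>1$. By (1) and Lemma 1, for large $n$ no point has width in $\{d+1,\dots,2d+1\}$. So Lemma 4 applies with $s=d+1$. By Lemma 5(4),
$$\sum_{x\in X}|J_x|\ge2n.\tag{10}$$

We need one fact about maps $f$ of arbitrary rank:
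$$\text{if $fa$ is injective on $J_x$, then }J_xfa\subseteq J_{x\cdot f}.\tag{11}$$
To see this, put $y=x\cdot f$ and $A=J_xfa$. For $g$ of rank at most $d+1$,
$$\psi_y(g|_{J_y})=y\cdot g=\psi_x\big((fag)|_{J_x}\big).$$
Let $i\in A$. Since all variables of $\psi_x$ are essential, there are two maps $g$, constant off $A$ and differing only at $i$, that give different values on the right. Both have rank at most $d+1$. Hence $i\in J_y$, proving (11).

Order the classes so that $n_1\ge\dots\ge n_r$, and choose $b$ maximising $b\sqrt{n_b}$. Then $Q\le b\sqrt{n_b}\,(1+\log r)$, so
$$b^2n_b\ge n^{1+\delta-o(1)}.$$
Since $bn_b\le n$, we have $b\to\infty$.

Choose $h:N\to\{1,\dots,b\}$ uniformly at random, and put $M_x=|\{x\cdot f:fa=h\}|$. At least $n_b^{\,n}$ maps $f$ satisfy $fa=h$, so faithfulness gives
$$n\log n_b\le\sum_{x\in X}\log M_x.\tag{12}$$

Condition on $h$ being injective on $J_x$. Then $J_xh$ is a uniformly random $|J_x|$-subset of $\{1,\dots,b\}$. By (11), $M_x$ is at most the number of $y\in F$ with $J_xh\subseteq J_y$. Each $J_y$ has at most $2^d$ subsets and $|F|<n$, so the conditional expectation of $M_x$ is at most $2^dn/\binom b{|J_x|}$.

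The complementary event has probability at most $d^2/b$, and $M_x<n$ always. By Jensen's inequality and the boundedness of $(\log b)/b$,
$$\mathbb E\log M_x\le\log n-|J_x|\log b+O(1),$$
where the implied constant depends only on $d$.

Taking expectations in (12) and using (10), we obtain
$$|X|\,(\log n+O(1))\ge n\log(b^2n_b)\ge(1+\delta-o(1))\,n\log n.$$
This is the lower bound. Finally, if $\delta=0$ then every $L\geq2$ is allowed in the upper bound, so $\mu(S)\sim n$. ∎

## References

1. P. J. Cameron, J. East, D. FitzGerald, J. D. Mitchell, L. Pebody and T. Quinn-Gregson, *Minimum degrees of finite rectangular bands, null semigroups, and variants of full transformation semigroups*, Combinatorial Theory 3(3) (2023), #16. arXiv:2110.09701.
2. R. Cirpons, J. East and J. D. Mitchell, *Minimum transformation representations of diagram monoids*, arXiv:2411.14693.
3. I. Dolinka and J. East, *Variants of finite full transformation semigroups*, Internat. J. Algebra Comput. 25 (2015), 1187–1222.
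4. J. East, *Transformation representations of sandwich semigroups*, Exp. Math. 29 (2020). arXiv:1803.00724.
5. S. Margolis and B. Steinberg, *On the minimal faithful degree of Rhodes semisimple semigroups*, arXiv:2302.06539.
6. A. Salomaa, *On essential variables of functions, especially in the algebra of logic*, Ann. Acad. Sci. Fenn. Ser. A I 339 (1963).
7. R. Willard, *Essential arities of term operations in finite algebras*, Discrete Math. 149 (1996), 239–259.
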